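\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{result}{Result}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\DMS}{D_{\rm MS}}

\title{\Large Images of parallel tangent planes under deformed Lorentz
transformations and the Einstein rule for $dE/dp$ in the DSR theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Magueijo-Smolin (MS) transformations do not keep the tangent planes of
different mass shells parallel, so the addition rule for the velocity $dE/dp$
depends on the particle. We find all smooth nonlinear realizations of the
Lorentz group in $(3+1)$ dimensions which have the usual low energy limit and
keep these planes parallel. In all of them $dE/dp$ obeys Einstein's rule
exactly. They correspond one to one to the normalized solutions of three linear
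differential inequalities for a single function. We also give necessary and
sufficient conditions for a dispersion relation to admit such transformations.
The MS dispersion relation admits them and we write them in closed form, which
removes an obstruction reported by Mandanici. An energy dependent speed of light
is excluded, and so are isotropic polynomial deformations of the boost
generators. In isotropic models on the MS region the transformations can be
continuous up to the Planck energy, but they cannot be differentiable there.
\end{abstract}

\noindent Keywords: Doubly Special Relativity, Addition of Velocities, Relative
Rest, Geometry of Mass Shells.

\section{Introduction}

We start from a plane which touches a mass shell in the $(3+1)$ dimensional
energy-momentum space. Its slope is the velocity $\bv_H=\partial E/\partial\bp$,
so two particles are at relative rest when their tangent planes are parallel.
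Lorentz transformations keep such planes parallel. The Magueijo-Smolin (MS)
transformations \cite{MS1} of doubly special relativity (DSR) \cite{Ame} do not.
Jafari \cite{Jaf} showed in $(1+1)$ dimensions that the slope of the image of a
line depends on its intercept, so that parallel lines acquire a crossing point,
and he traced this to the Planck energy $E_p$. The dependence on the mass had
already led Mignemi \cite{Mig} to reject $\bv_H$ as a velocity (see also
\cite{Alo}), and other definitions or deformed Poisson brackets have been used
instead \cite{Luk,Kos,Das}. The same dependence remains in a recent Finsler
treatment of the MS model \cite{Iba}. In this paper we call a DSR model
\emph{rest-preserving} if it keeps parallel tangent planes parallel, and we find
all such models.

The closest earlier work is that of Mandanici \cite{Man}. In $(1+1)$ dimensions
he obtained rest-preserving boost generators for a given dispersion relation by
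prescribing their action on $v_H$, and we take this idea from him. For $(3+1)$
dimensions he reported that the prescription conflicts with the group structure
of the boosts. In section 2 we will give finite transformations in $(3+1)$
dimensions which form the Lorentz group, leave the MS dispersion relation
invariant, and act on $\bv_H$ by Einstein's rule.

Next we will ask what the preservation of parallel planes implies by itself. It
forces a constant speed of light, even if no group law is assumed, and it forces
Einstein's rule (section 3). In a deformed model it cannot be combined with the
preservation of straight lines, nor with isotropic polynomial generators
(section 4).

Finally, section 5 contains the main result, a general formula for the
rest-preserving models with the exact conditions for its global validity. There
we will also decide which dispersion relations occur, and how regular the
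transformations can be at $E=E_p$. The whole paper concerns the kinematics of
free particles. A covariant conservation law can be added as in \cite{JV}, and
we make no claim about the locality of distant events \cite{Hos}.

\section{Image of a tangent plane in the Energy-Momentum space}

We put $c=1$ and $\ell=1/E_p$. Four-vectors are written as $P=(E,\bp)$ and
$K=(\omega,\bk)$, with $p=|\bp|$ and $k=|\bk|$. Their product has signature
$(+,-,-,-)$, and $K^2=K\cdot K$. The gradient $\partial$ and the adjoint
$\dagger$ refer to this product. We denote by $V$ the closed cone $\omega\ge k$,
by $H_m$ the hyperboloid $K^2=m^2$ in $V$, and by $\Lambda$ a proper
orthochronous Lorentz matrix. A function is smooth on a set if it has a smooth
extension to a neighbourhood of that set.

Following \cite{MS2,JV,Kos}, a \emph{DSR model} is a smooth diffeomorphism
$P=F(K)$ of $V$ onto a region $D$, with $F(0)=0$ and Jacobian matrix $F'(0)=1$.
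Its transformations and its mass function are
\begin{equation}
T_\Lambda=F\circ\Lambda\circ F^{-1},\qquad C(P)=\big(F^{-1}(P)\big)^2 ,
\end{equation}
and its mass shells are $\Sigma_m=F(H_m)$. The model is \emph{isotropic} if $F$
commutes with rotations. We assume isotropy only where we say so.

Differentiating $C(F(K))=K^2$, we find the normal of the shell at $F(K)$,
\begin{equation}\label{normal}
\nu(K)=\tfrac12\,\partial C=\big(F'(K)^\dagger\big)^{-1}K ,
\end{equation}
which is nonzero for $K\neq0$. When $\nu_0\ne0$ the tangent plane has the form
$E=\bv_H\cdot\bp+\Pi_0$, and $\nu$ is proportional to $(1,\bv_H)$. The model is
rest-preserving if
\begin{equation}\label{rest}
\nu(K)\parallel\nu(L)\quad\Longrightarrow\quad
\nu(\Lambda K)\parallel\nu(\Lambda L)
\end{equation}
for all $\Lambda$ and all timelike $K,L$ in $V$.

\subsection{The Lorentz transformations case}

Here $F(K)=K$ and $\nu=K$. The new slope is therefore the velocity of the
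four-vector $\Lambda(1,\bv)$, which we denote by $\Lambda[\bv]$. For an observer
with speed $u$ this is Einstein's rule
\begin{equation}\label{einstein}
v'_\parallel=\frac{v_\parallel-u}{1-uv_\parallel},\qquad
\bv'_\perp=\frac{\sqrt{1-u^2}\;\bv_\perp}{1-uv_\parallel}.
\end{equation}

\subsection{The MS transformations case}

Now $F(K)=K/(1+\ell\omega)$, and
\begin{equation}\label{MS}
\DMS=\{p\le E<E_p\},\qquad C=\frac{E^2-p^2}{(1-\ell E)^2}.
\end{equation}
We differentiate $C=m^2$ and then eliminate $m$. This gives
\begin{equation}\label{beta}
\bv_H=\frac{\bp}{\beta},\qquad
\beta=E+\ell m^2(1-\ell E)=\frac{E-\ell p^2}{1-\ell E}.
\end{equation}
A particle boosted from rest with rapidity $\xi$ thus has the speed
$\sinh\xi/(\cosh\xi+\ell m)$ \cite{Mig}. The horizontal tangent planes of two
resting particles with different masses are mapped to planes which cross.

\subsection{The rest-preserving transformations case}

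We keep the region and the shells of Eq.~(\ref{MS}), and change only the way in
which the group moves the points of a shell. From Eq.~(\ref{beta}),
\begin{equation}\label{betaid}
\beta\pm p=\frac{(E\pm p)(1\mp\ell p)}{1-\ell E},\qquad
\beta^2-p^2=(1-\ell^2p^2)\,C .
\end{equation}
Hence the four-vector
\begin{equation}\label{newK}
K=\frac{(\beta,\bp)}{\sqrt{1-\ell^2p^2}}
\end{equation}
satisfies $K^2=C$ and $\bk/\omega=\bv_H$. At fixed $p<E_p$ we have
$\partial\beta/\partial E=(1-\ell^2p^2)/(1-\ell E)^2>0$, and $\beta$ runs from
$p$ to infinity when $E$ runs from $p$ to $E_p$. So Eq.~(\ref{newK}) is an
analytic diffeomorphism of $\DMS$ onto $V$, with unit Jacobian matrix at the
origin. Its inverse is the isotropic DSR model
\begin{equation}\label{newF}
E=\frac{\omega s+\ell k^2}{s(s+\ell\omega)},\qquad \bp=\frac{\bk}{s},\qquad
s=\sqrt{1+\ell^2k^2}.
\end{equation}
Writing $(b,\bq)=\Lambda(\beta,\bp)$, we obtain its transformations as
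\begin{equation}\label{newT}
E'=\frac{b\Delta+\ell q^2}{\Delta(\Delta+\ell b)},\qquad
\bp'=\frac{\bq}{\Delta},\qquad \Delta=\sqrt{1+\ell^2(q^2-p^2)} .
\end{equation}
They obey the group law because they are conjugate to the linear
transformations, and $\bv_H=\bk/\omega$ transforms by Eq.~(\ref{einstein}).

\begin{result}
The transformations (\ref{newT}) are an analytic action of the Lorentz group on
$\DMS$ in $(3+1)$ dimensions. They preserve the MS dispersion relation and the
bound $E<E_p$. Under them $\partial E/\partial\bp$ obeys Einstein's rule for
every mass, including zero.
\end{result}

The boost generators $N_i=k_i\,\partial/\partial\omega+\omega\,\partial/\partial
k_i$ act as
\begin{equation}\label{newN}
N_iE=(1-\ell^2p^2)\,p_i,\qquad
N_ip_j=\frac{E-\ell p^2}{1-\ell E}\,\big(\delta_{ij}-\ell^2p_ip_j\big).
\end{equation}
For motion along the boost these reduce to Eqs.~(21) and (22) of \cite{Man}. They
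satisfy the two requirements made there in $(3+1)$ dimensions, $N_iC=0$ and
$N_iv_j=\delta_{ij}-v_iv_j$, and with the rotations they close the Lorentz
algebra.

\section{Images of two parallel tangent planes in the Energy-Momentum space}

\subsection{The case of a single boost}

We first consider one transformation in $(1+1)$ dimensions, with no group and no
map $F$. In this subsection $p$ carries a sign. Let $C$ be twice continuously
differentiable near the origin, with $C=E^2-p^2+o(E^2+p^2)$. A state is a point
near the origin with $E>0$ and $C\ge0$. It is massive if $C>0$ and a photon if
$C=0$. Let $T$ be a continuously differentiable map with $T(0)=0$ and
$C\circ T=C$, whose derivative at the origin is the boost $\Lambda$ which adds
the rapidity $\xi>0$. We assume that for massive states
\begin{equation}\label{single}
v_H(P)=v_H(Q)\quad\Longleftrightarrow\quad v_H(TP)=v_H(TQ).
\end{equation}

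On the states we have $|p|\le E+o(E)$, $\partial C/\partial E>0$ and
$v_H=p/E+o(1)$. Take a massive state $P$ with velocity $v$, where $|v|<1$. By the
intermediate value theorem on lines of constant $E$, there are massive states
$P_j\to0$ with the same velocity. Then $v_H(TP)=v_H(TP_j)\to\Lambda[v]$, so
\begin{equation}\label{step}
v_H(TP)=\Lambda[v_H(P)]\qquad\mbox{if }|v_H(P)|<1 .
\end{equation}

Now let $\mathcal S$ be the sector of states with $p\ge E\tanh\xi$ and
$E<\delta$. For $P$ in $\mathcal S$, the energy of $T^{-1}P$ is
$E\cosh\xi-p\sinh\xi+o(E)$. This lies between $e^{-\xi}E+o(E)$ and
$E/\cosh\xi+o(E)$. The momentum of $T^{-1}P$ is $p\cosh\xi-E\sinh\xi+o(E)$, which
is nonnegative up to $o(E)$. For small $\delta$, therefore, $T^{-1}$ multiplies
the energy by at most a fixed factor smaller than one, and the image has
$p/E\ge-\tanh\xi$.

A massive state cannot remain in $\mathcal S$ under all powers of $T^{-1}$,
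since it would tend to the origin while $C$ stays constant and positive. So there
is a first $n$ for which $R=T^{-n}P$ is outside $\mathcal S$. This state has
$|p/E|\le\tanh\xi$, and thus $|v_H(R)|\le\theta$ with a fixed $\theta<1$. By
Eq.~(\ref{step}),
\begin{equation}
v_H(P)=\Lambda^n[v_H(R)] .
\end{equation}
Photons have $|p|/E=1+o(1)$, so a photon $Q$ in $\mathcal S$ keeps
$p/E>\tanh\xi$ under all powers of $T^{-1}$. If the massive state $P$ tends to
$Q$, continuity gives $n\to\infty$, and hence $v_H(Q)=1$. Integrating along the
photon branch we get $E=p$. The branch $p<0$ is treated by exchanging $T$ and
$T^{-1}$.

\begin{result}
If one such boost satisfies Eq.~(\ref{single}), then $E=|p|$ holds exactly for
all photons in a neighbourhood of the origin.
\end{result}

In an isotropic theory in $(3+1)$ dimensions this applies to the momenta along
the boost. It excludes corrections to the speed of light of either sign and of
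any order in $E/E_p$. In particular, the anomalous boosts found in \cite{Man} for
such dispersion relations cannot be replaced by regular ones. A different
objection, directed at subluminal photons, is given in \cite{LZ}.

\subsection{The case of a general DSR model}

We return to $(3+1)$ dimensions and assume Eq.~(\ref{rest}). For $U$ in $H_1$,
Eq.~(\ref{normal}) shows that $\nu(mU)/m$ is smooth in $(m,U)$ down to $m=0$,
where it equals $U$. By the implicit function theorem, for each $U_0$ in $H_1$
and all small $m>0$ there is a point $U(m)$ of $H_1$ with
\begin{equation}
\nu\big(mU(m)\big)\parallel U_0,\qquad U(m)\to U_0\quad(m\to0).
\end{equation}
Suppose that $K$ and $\nu(K)$ are timelike, and choose $U_0\parallel\nu(K)$.
Eq.~(\ref{rest}) gives $\nu(\Lambda K)\parallel\nu(m\Lambda U(m))$, and in the
limit $m\to0$,
\begin{equation}
\nu(\Lambda K)\parallel\Lambda U_0 .
\end{equation}
It follows that every $\Lambda$ which fixes $K$ also fixes $U_0$. These $\Lambda$
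are the rotations in the rest frame of $K$, so $U_0\parallel K$.

Thus, in the interior of $V$, the set where $\nu$ is timelike equals the set
where $\nu(K)\parallel K$. The first description shows that this set is open and
the second that it is closed. It contains $(m,\mathbf 0)$ for small $m$, so it is
the whole interior. By Eq.~(\ref{normal}) there is a function $\lambda$ on the
interior such that
\begin{equation}\label{lambda}
F'(K)^\dagger K=\lambda(K)\,K .
\end{equation}
By continuity $\nu(K)\parallel K$ holds for photons too. Conversely,
Eq.~(\ref{lambda}) implies Eq.~(\ref{rest}).

\begin{result}\label{R:einstein}
A DSR model is rest-preserving if and only if Eq.~(\ref{lambda}) holds, that is,
$\bv_H=\bk/\omega$. Einstein's rule is therefore the only possible addition rule
for $\bv_H$ which does not depend on the particle.
\end{result}

Mignemi \cite{Mig} remarked that Einstein's rule is sufficient for the invariance
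of relative rest, but did not appear to be necessary. For $\bv_H$ it is
necessary, once all masses are allowed and the low energy limit is imposed.

\section{The Velocity and the form of the boosts}

The MS transformations have two simple properties: they map straight lines to
straight lines, and their generators are polynomials. We show that a
rest-preserving deformation has to give up both.

Consider first the other usual velocity, $\bv_G=\bp/E$. Suppose that a
rest-preserving model also keeps equal values of $\bv_G$ equal. This is the case
if it maps collinear points to collinear points, because the origin is fixed.
Then Eq.~(\ref{rest}) holds with $F$ in place of $\nu$. The vector $F(mU)/m$ is
nonzero, smooth, and equal to $U$ at $m=0$, so the argument of section 3.2 gives
$F(K)=a(K)K$ for timelike $K$. For $W\cdot K=0$, Eq.~(\ref{lambda}) then gives
\begin{equation}
0=K\cdot F'W=K^2\,(W\cdot\partial a).
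\end{equation}
So $a$ is constant on each $H_m$, and $F$ commutes with every $\Lambda$.

\begin{result}\label{R:lines}
If both $\bv_H$ and $\bv_G$ have addition rules which do not depend on the
particle, then $T_\Lambda=\Lambda$. In particular, a deformed model cannot
preserve both straight lines and parallel tangent planes.
\end{result}

Now take an isotropic rest-preserving model in which $N_iE$ and $N_ip_j$ are
polynomials in $E$ and $\bp$. Isotropy gives $\bp=a(\omega,k)\,\bk$. We work on
the plane $\bp=(p,0,0)$, with $p$ again carrying a sign, and define
$\beta=N_2p_2=a\omega$. This is a polynomial in $(E,p)$ which is even in $p$, and
its terms of degree at most one are just $E$. By Result~\ref{R:einstein},
$v_H=p/\beta$.

The polynomial $N_1E$ is odd in $p$, so $N_1E=\alpha p$ with a polynomial
$\alpha$. Since $N_1$ is tangent to the shells, $N_1p=\alpha\beta$. The rule
$N_1v_H=1-v_H^2$ becomes the polynomial identity
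\begin{equation}\label{poly}
\alpha\,\big(\beta^2-p\beta\beta_p-p^2\beta_E\big)=\beta^2-p^2 ,
\end{equation}
where the subscripts denote derivatives. Its quadratic terms give
$\alpha(0,0)=1$.

Suppose that $\beta$ has degree $r\ge2$, with leading homogeneous part
$\hat\beta$. The terms of degree $2r$ in the bracket are
$\hat\beta(\hat\beta-p\hat\beta_p)$. They do not vanish, because $\hat\beta$ has
no term linear in $p$. The right side also has degree $2r$, so $\alpha=1$ and
\begin{equation}
p\beta_E+\beta\beta_p=p .
\end{equation}
Let $g(E)p^j$ be the term of $\beta$ with the highest power of $p$. If $j>2$, the
term $jg^2p^{2j-1}$ cannot be cancelled. If $j=2$ we get $g'+2g^2=0$, which has
no nonzero polynomial solution. If $j=0$ we get $\beta=E$, contrary to $r\ge2$.
Hence $r=1$ and $\beta=E$. By isotropy $\bv_H=\bv_G$ everywhere, and
Result~\ref{R:lines} applies.

\begin{result}
An isotropic rest-preserving model with polynomial boost generators has
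$T_\Lambda=\Lambda$. Rational generators are possible, as Eq.~(\ref{newN}) shows.
\end{result}

\section{The general rest-preserving transformations and the Planck scale}

\subsection{The general formula}

We now solve Eq.~(\ref{lambda}). The point which needs care is smoothness on the
light cone and at its vertex. The vector field $Y=F'^\dagger K$ is smooth on $V$,
and in the interior $\mathrm{div}\,Y=4\lambda+K\cdot\partial\lambda$. Along a
timelike ray $\lambda(tK)\to1$ as $t\to0$. Integrating the derivative of
$t^4\lambda(tK)$, we find
\begin{equation}
\lambda(K)=\int_0^1t^3\,(\mathrm{div}\,Y)(tK)\,dt .
\end{equation}
So $\lambda$ is smooth on all of $V$, and so is
\begin{equation}
G(K)=\int_0^1\lambda(tK)\,dt .
\end{equation}
This function satisfies $G(0)=1$ and $\lambda=G+K\cdot\partial G$.

Put $S=K\cdot F$. Eq.~(\ref{lambda}) is equivalent to $\partial S=F+\lambda K$.
Multiplying by $K$ gives $K\cdot\partial S-S=\lambda K^2$, that is,
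\begin{equation}
\frac{d}{dt}\,\frac{S(tK)}{t}=\lambda(tK)\,K^2 .
\end{equation}
Since $S(tK)=O(t^2)$, it follows that $S=K^2G$. From $F=\partial S-\lambda K$ we
obtain
\begin{equation}\label{general}
F(K)=(G-K\cdot\partial G)\,K+K^2\,\partial G .
\end{equation}
Geometrically, $G$ measures the intercept of the tangent plane, which is
$\Pi_0=m^2G/\omega$.

Conversely, let $G$ be any smooth function on $V$ with $G(0)=1$. Define $F$ by
Eq.~(\ref{general}), and put
\begin{equation}
\lambda=G+K\cdot\partial G,\qquad A=G-K\cdot\partial G,\qquad
B=A+K\cdot\partial A .
\end{equation}
Then $F(0)=0$, $F'(0)=1$ and $K\cdot F=K^2G$, so $F$ determines $G$. Also
$\partial(K\cdot F)=F+\lambda K$, so Eq.~(\ref{lambda}) holds. It remains to
decide when $F$ is a diffeomorphism onto its image.

If $G''W$ denotes the derivative of $\partial G$ along $W$, then
\begin{equation}
F'W=AW+(W\cdot\partial A)\,K+2(K\cdot W)\,\partial G+K^2\,G''W .
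\end{equation}
Let $K\ne0$. By Eq.~(\ref{lambda}), $F'$ preserves the hyperplane $K^\perp$ and
acts on the quotient by this hyperplane as $\lambda$. For timelike $K$, the
product is negative definite on $K^\perp$, and $F'$ is symmetric there with
quadratic form $AW^2+K^2\,W\cdot G''W$. For null $K$ we have $F'K=BK$, and $F'$
acts on $K^\perp/\mathbb RK$ as $A$. So all eigenvalues of $F'$ are real. They
tend to one along every ray to the origin, and if $F$ is a diffeomorphism they
cannot vanish. This gives the necessary conditions
\begin{equation}\label{ineq}
\begin{array}{lll}
{\rm(a)}& \lambda>0 & \mbox{on }V,\\[2pt]
{\rm(b)}& AW^2+K^2\,W\cdot G''W<0 & \mbox{for }K^2>0,\ W\cdot K=0,\ W\ne0,\\[2pt]
{\rm(c)}& B>0 & \mbox{for }K^2=0 .
\end{array}
\end{equation}

We show that they are sufficient. On the light cone $F=AK$, and the derivative of
$tA(tK)$ is $B(tK)>0$. So $A>0$ there, and $F$ maps each light ray injectively
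into itself. Together with (a) and (b), this shows that $F'$ is invertible on
all of $V$.

Next fix $U$ in $H_1$. Every point of $H_m$ lies on a curve
$K(\chi)=m(U\cosh\chi+Z\sinh\chi)$ with $\chi\ge0$, $Z\cdot U=0$ and $Z^2=-1$.
Its tangent $W=dK/d\chi$ satisfies $mU=K\cosh\chi-W\sinh\chi$ and
$K\cdot F'W=0$. By (b),
\begin{equation}
\frac{d}{d\chi}\,U\cdot F(K(\chi))=-\frac{\sinh\chi}{m}\,W\cdot F'W>0
\qquad(\chi>0).
\end{equation}
Therefore, for $K$ in $H_m$,
\begin{equation}\label{support}
U\cdot F(K)\ge U\cdot F(mU)=mG(mU)=:h(m,U),
\end{equation}
with equality only at $K=mU$. By (a), $\partial h/\partial m=\lambda>0$. If
$F(mU)=F(\tilde m\tilde U)$ with $\tilde m\ge m>0$, then
\begin{equation}
h(m,U)=U\cdot F(\tilde m\tilde U)\ge h(\tilde m,U)\ge h(m,U).
\end{equation}
Both inequalities must be equalities, so $\tilde m=m$ and $\tilde U=U$.

Eq.~(\ref{support}) also gives $U\cdot F(K)>0$ for all $U$, so $F(K)$ lies in
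$V$. Since $F$ is open on the interior of $V$, it maps the interior into the
interior. Hence $F$ is injective on all of $V$. Finally,
\begin{equation}
F(K)^2=K^2\big[A\lambda+K^2(\partial G)^2\big],
\end{equation}
and the bracket is positive near the light cone, including its vertex. This
identity holds also for a smooth extension of $G$. Near the cone, $F$ is
therefore a local diffeomorphism which preserves the sign of $K^2$ and the time
orientation. So $F$ is an open map of $V$ into $V$, and its inverse is smooth.

\begin{result}\label{R:main}
Eq.~(\ref{general}) is a one to one correspondence between the rest-preserving
DSR models and the smooth functions $G$ on $V$ which satisfy $G(0)=1$ and the
inequalities (\ref{ineq}).
\end{result}

For a single shell, $h(m,\cdot)$ is the support function of a convex spacelike
hypersurface, up to sign, and (b) is its known convexity condition \cite{BF}. It
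is also the Finsler function of the particle \cite{GLS}. Result~\ref{R:main}
describes how the shells of all masses fit together with the photons in one
smooth Lorentz action.

The model (\ref{newF}) has
\begin{equation}\label{GMS}
G=\frac{1}{\sqrt{1+\ell^2k^2}+\ell\omega}.
\end{equation}
Eqs.~(\ref{general}) and (\ref{ineq}) are linear in $G$, so the rest-preserving
models form a convex set. For example, averaging Eq.~(\ref{GMS}) over $\ell$, with
any probability measure of compact support in $(0,\infty)$, gives a model with
bounded energy and momentum.

In any isotropic model $G=1+\eta\ell\omega$ to first order, with a constant
$\eta$. Eq.~(\ref{general}) then gives $\bp=\bk$ and $E=\omega+\eta\ell m^2$, up
to cubic terms. Thus the relation $\bp=m\bv_H/\sqrt{1-v_H^2}$ has no correction
of first order in $1/E_p$, and at this order the energy is only shifted by a
constant for each mass.

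\subsection{The admissible dispersion relations}

Take any DSR model which is analytic near the origin, with region $D$ and mass
function $C$. We ask for a rest-preserving model $F$ with the same $D$ and $C$.
If it exists, $K=F^{-1}(P)$ satisfies $K^2=C$ and $\partial C=2K/\lambda$ with
$\lambda>0$. On massive states this gives
\begin{equation}\label{KofP}
K(P)=\sqrt{\frac{C}{(\partial C)^2}}\;\partial C ,
\end{equation}
so $F$ is unique. The relation $F=AK$ on the light cone, with $B>0$, and the
relation $\bv_H=\bk/\omega$ give two necessary conditions:
\begin{itemize}
\item[(i)] the massless states lie on the cone $E=p$, and fill an interval
$0\le p<p_{\max}\le\infty$ of each light ray;
\item[(ii)] for each $m>0$, $\bv_H$ is a diffeomorphism of $\Sigma_m$ onto the
open unit ball.
\end{itemize}

Under (i) we can write $C=P^2\Omega$ near $\Sigma_0$, with $\Omega$ smooth. Away
from the origin this holds because $P^2$ has a nonzero gradient on the cone. At
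the origin, Weierstrass division gives $C=P^2\Omega+c_0(\bp)+Ec_1(\bp)$ with
analytic coefficients. For each unit vector $\bn$ we have
$c_0(t\bn)+tc_1(t\bn)=0$ for small $t>0$, and by analyticity also for $t<0$.
Replacing $(t,\bn)$ by $(-t,-\bn)$ shows that $c_0=c_1=0$. Moreover $\Omega>0$ on
$\Sigma_0$, since $\Omega(0)=1$ and $\partial C\neq0$ away from the origin.

With this factorization $P^2$ cancels in Eq.~(\ref{KofP}), which becomes
\begin{equation}\label{Kreg}
K=\sqrt{\frac{\Omega}{4\Omega(\Omega+P\cdot\partial\Omega)
+P^2(\partial\Omega)^2}}\;\big(2\Omega P+P^2\partial\Omega\big).
\end{equation}
Along a light ray define
\begin{equation}
\varepsilon(p)=\frac{\partial E}{\partial m^2}\Big|_{m=0}=\frac{1}{2p\,\Omega},
\end{equation}
where the derivative is taken at fixed $\bp$. On the ray
$\Omega+P\cdot\partial\Omega=(p\Omega)'$, so the limit of Eq.~(\ref{Kreg}) gives
\begin{equation}\label{omega}
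\frac1{\omega^2}=\frac{(p\Omega)'}{(p\Omega)^2}=-2\varepsilon'(p).
\end{equation}
In a rest-preserving model $\omega$ increases along the ray, with positive
derivative, from zero to infinity. This is a third necessary condition:
\begin{itemize}
\item[(iii)] on each light ray $\varepsilon''>0$, and $\varepsilon'\to0$ as
$p\to p_{\max}$.
\end{itemize}

Conversely, assume (i)--(iii). By (ii), $\partial C$ is timelike on the massive
states, and by connectedness it points to the future. So Eq.~(\ref{KofP}) reads
$K=m(1,\bv_H)/\sqrt{1-v_H^2}$. This is a diffeomorphism of the massive states
onto the interior of $V$.

By (iii), $\varepsilon'<0$. So the denominator in Eq.~(\ref{Kreg}) is positive on
the photons, and at the origin it equals $4$. Thus $K(P)$ is smooth on $D$, with
$K(0)=0$ and $K'(0)=1$. It preserves the direction of each light ray, and by
Eq.~(\ref{omega}) and (iii) it maps the interval in (i) diffeomorphically onto
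the whole ray. Its differential at a photon is therefore invertible along the
cone. It also maps a transverse vector to a transverse vector, because $K^2=C$
and $\partial C\ne0$. So $K$ is a smooth bijection of $D$ onto $V$ with
invertible differential. Near the cone $K^2=P^2\Omega$ with $\Omega>0$, so it is
open as in section 5.1. Its inverse is a DSR model with $\bv_H=\bk/\omega$.

If only (i) holds, Eq.~(\ref{Kreg}) is still analytic near the origin with
$K'(0)=1$, and can be inverted there.

\begin{result}
The region and the mass function of a DSR model which is analytic near the origin
belong to a rest-preserving model if and only if {\rm(i)--(iii)} hold. That model
is unique and is given by Eq.~(\ref{KofP}). Near the origin, and so to all orders
in $1/E_p$, condition {\rm(i)} alone is sufficient.
\end{result}

For the MS relation $\varepsilon=(1-\ell p)^2/2p$. Then
$-2\varepsilon'=p^{-2}-\ell^2$ vanishes exactly at $p_{\max}=E_p$, and
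Eq.~(\ref{KofP}) is Eq.~(\ref{newK}). For the model
$F=K/\sqrt{1+\ell^2\omega^2}$, of the type studied in \cite{Heu}, we have
$C=P^2/(1-\ell^2E^2)$ and $-2\varepsilon'=p^{-2}+\ell^2$. Here (iii) fails,
although the speed of light is constant.

\subsection{The invariant scale}

The generators (\ref{newN}) have a pole at $E=E_p$, while the MS generators are
regular there. We show that some loss of regularity cannot be avoided. Take any
isotropic rest-preserving model with the region $\DMS$, whatever its dispersion
relation. Suppose that every $T_\Lambda$ extends continuously to the closure of
$\DMS$. The extensions obey the group law, and they preserve the face $E=E_p$,
which is the complement of $\DMS$ in its closure.

By isotropy $F$ maps the axis $\bk=0$ homeomorphically onto the axis of $\DMS$.
So $F(m,\mathbf0)$ tends to $P_*=(E_p,\mathbf 0)$ as $m\to\infty$. Let
$\Lambda_\xi$ be the boost with rapidity $\xi$ along the third axis, and write
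$T_\xi$ for its action. Put $T_\xi F(m,\mathbf0)=(E_m(\xi),0,0,p_m(\xi))$. Then
$dE_m=\tanh\xi\,dp_m$, and $dp_m/d\xi>0$ by (b). For $\xi>0$ we get
\begin{equation}
0\le\tanh\xi\,\big[p_m(2\xi)-p_m(\xi)\big]\le E_m(2\xi)-E_m(\xi)\le E_p-E_m(0).
\end{equation}
The right side tends to zero as $m\to\infty$. Hence $T_{2\xi}P_*=T_\xi P_*$, and
so $T_\xi P_*=P_*$. The rotations also fix $P_*$, so the whole group fixes it.

Suppose that the restrictions of the $T_\Lambda$ to the face are differentiable
at $P_*$. Their derivatives give a homomorphism $\rho$ of the Lorentz group into
$GL(3,\mathbb R)$, with $\rho(R)=R$ for every rotation $R$. The matrix
$\rho(\Lambda_\xi)$ commutes with the rotations about the third axis. So it
multiplies this axis by a real number $x$, and the orthogonal plane by a complex
number $z$. A half turn about the first axis conjugates $\Lambda_\xi$ to its
inverse, which gives $x^2=|z|^2=1$. Since $\Lambda_\xi=\Lambda_{\xi/2}^2$, we
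have $x=1$. Thus $\rho(\Lambda_\xi)$ is a rotation $R$, and
$\Lambda_\xi R^{-1}\neq1$ lies in the kernel of $\rho$. But the Lorentz group is
isomorphic to the simple group $PSL(2,\mathbb C)$, so $\rho$ would be trivial.
This contradicts $\rho(R)=R$.

Continuity, on the other hand, can be achieved. We shrink each shell of the model
(\ref{newF}) towards $P_*$ by the map
\begin{equation}
\Phi(P)=P_*+\sigma\,(P-P_*),\qquad \sigma=\frac1{1+\ell^2C(P)} .
\end{equation}
The points of $\DMS$ are $P=P_*+tE_p(-1,\mathbf w)$, with $\mathbf w$ in
$\mathbb R^3$ and $0<t\le1/(1+w)$. In these coordinates $\ell^2C=(1/t-1)^2-w^2$,
which decreases from infinity to zero as $t$ grows. So $t\mapsto\sigma t$ has a
positive derivative and maps the interval onto itself. Hence $\Phi$ is a
diffeomorphism of $\DMS$, with $\Phi(0)=0$ and $\Phi'(0)=1$. It does not change
the slopes of a shell, so $\Phi\circ F$ is an isotropic rest-preserving model.

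Label the states of this model by their mass $m$ and their momentum $\bp$ before
the shrinking. By Eqs.~(\ref{beta}) and (\ref{betaid}),
\begin{equation}
\beta=\sqrt{p^2+m^2(1-\ell^2p^2)},\qquad E=\frac{\beta+\ell p^2}{1+\ell\beta}.
\end{equation}
These functions and the action $\bp'=\bq/\Delta$ are continuous for $m\ge0$ and
$p\le E_p$, since $\Delta=\ell q>0$ at $p=E_p$. After the shrinking, the labels
with $p=E_p$ go to the spheres of radius $E_p/(1+\ell^2m^2)$ in the face. These
spheres cover the face exactly once, except for $P_*$. As $m\to\infty$, the
shrunken shells tend uniformly to $P_*$. If we add one label for $m=\infty$, we
have a continuous bijection from a compact space onto the closure of $\DMS$,
which is a homeomorphism. The action preserves $m$, so it is continuous on the
whole closure.

An invariant momentum meets no such obstruction. Take
$G=\sqrt{1+\ell^2\omega^2}$. Then $\lambda>0$, $A=1/G$ and $B=1/G^3$. If
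$W\cdot K=0$ and $W^2=-1$, then $m^2W_0^2\le k^2$, and the left side of (b) is at
most $-1/G+\ell^2k^2/G^3<0$. By Result~\ref{R:main} we have a rest-preserving
model. With $a=1+\ell^2m^2$, it reads
\begin{equation}\label{cyl}
E=\frac{a\,\omega}{G},\qquad \bp=\frac{\bk}{G},\qquad
E^2=(1+\ell^2m^2)(m^2+p^2),
\end{equation}
and its region is $p\le E$, $p<E_p$. Writing now $(b,\bq)=\Lambda(E/a,\bp)$, we
find
\begin{equation}
(E',\bp')=\frac{(ab,\bq)}{\sqrt{(1-\ell^2p^2)/a+\ell^2b^2}} .
\end{equation}
The radicand is positive on the closure of the region. The quadratic equation for
$m^2$ in Eq.~(\ref{cyl}) has discriminant
$(1+\ell^2p^2)^2+4\ell^2(E^2-p^2)\ge1$ there, so $a$ is analytic in $(E,\bp)$.
The transformations are therefore analytic on the closure.

\begin{result}
There is an isotropic rest-preserving model on $\DMS$ whose transformations
extend continuously to $E=E_p$. There is none whose transformations all extend
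differentiably. For an invariant momentum, the rest-preserving model (\ref{cyl})
is analytic up to and including $p=E_p$.
\end{result}

This makes precise the link, suggested in \cite{Jaf}, between the Planck energy
and the addition rule. An isotropic model on $\DMS$ whose transformations are
differentiable up to $E=E_p$ must have an addition rule for $dE/dp$ which depends
on the particle. An observer independent bound $E<E_p$ alone is compatible with
Einstein's rule.

\end{document}
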